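\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\hv}{\mathfrak{hv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Ind}{Ind}
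\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Smooth modules at level zero]{Simple smooth modules over the superconformal current algebra at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple smooth modules of level zero over the superconformal current algebra and over the twisted Heisenberg-Virasoro algebra, without the genericity condition imposed in earlier work. When the central elements $H_0$ and ${\bf c}_2$ do not both vanish, these modules correspond bijectively to simple modules over finite-dimensional solvable Lie superalgebras, or over a Weyl algebra tensored with an explicit algebra on at most three generators. When both vanish, every further module either comes from the (super) Virasoro algebra or is the socle of a uniquely determined standard module. As applications, we find exactly when all simple smooth modules are induced, and we obtain simple modules which are not highest weight modules although the positive part acts locally nilpotently.
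\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The superconformal current algebra $\fg$ of Kac and Todorov \cite{KT}, also called the $N=1$ Heisenberg-Virasoro algebra, extends the Neveu-Schwarz algebra $\mathfrak s$ by an even current $H$ and an odd current $F$. Its even part is the twisted Heisenberg-Virasoro algebra $\hv$ of \cite{ACKP}. On a simple module the central elements ${\bf c}_1,{\bf c}_2,{\bf c}_3,H_0$ act by scalars $c,z,\ell,d$, and $\ell$ is called the level. If $\ell\ne0$, the Sugawara construction separates $\mathfrak s$ from the currents. At level zero this tool is not available.

Smooth modules are the weak modules of the associated vertex superalgebras, and they include highest weight modules and Whittaker modules. Mazorchuk and Zhao \cite{MZ2} reduced the classification of simple smooth Virasoro modules to that of simple modules over finite-dimensional solvable Lie algebras, and the same was done for $\mathfrak s$ in \cite{LPX}. For $\hv$, the case $\ell\neq0$ was settled by Tan, Yao and Zhao \cite{TYZ}, and induced modules of level zero were studied by Chen and Guo \cite{CG} and by Gao \cite{G}. For $\fg$, Liu, Pei, Xia and Zhao \cite{LPXZ} settled the case $\ell\ne0$. At level zero they proved \cite[Main theorem 2]{LPXZ} that every simple smooth module is induced from one of the subalgebras $\fg^{(0,-r)}$ of Section 2.1, provided that
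\begin{equation}\label{generic}
d+(n+1)z\ne0\quad\text{for all }n\in\ZZ\setminus\{0\}.
\end{equation}
Condition \eqref{generic} excludes exactly the parameters with reducible Verma modules. For these parameters, with $z\ne0$, the simple highest weight modules were described by Billig \cite{Bi} for $\hv$ and by Adamovi\'c, Jandri\'c and Radobolja \cite{AJR} for $\fg$; see also \cite{AR1,AR2}. To our knowledge, the simple smooth modules have not been classified there for either algebra.

The purpose of this paper is to remove \eqref{generic}. Fix $c,z,d$ and let $\ell=0$. To a simple smooth module on which the currents do not vanish we attach an integer $k$, its \emph{type}. It is the largest $j\neq 0$ for which $H_j$ acts injectively, except that for $(d,z)\ne(0,0)$ we put $k=0$ if there is no such positive $j$. Let $\cS(k,q)$ be the set of isomorphism classes of simple smooth modules of type $k$ with a nonzero vector killed by
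$$\fm_{k,q}=\operatorname{span}\{H_j,\ F_j\ (j>k),\ \ L_i,\ G_i\ (i>q)\}.$$
Every module of type $k$ lies in $\cS(k,q)$ for all large $q$, so the problem is to describe these sets.

Let $\cD_m$ be the $m$-th Weyl algebra. Given $n$ and $e\in\{n,n/2\}$, let $R(h,y)$, $R(h,x,y)$ and $R(h,x^{\pm1},y)$ be the associative superalgebras generated by the indicated letters, subject to those of the relations
\begin{equation}\label{R}
hx-xh=nx,\qquad hy-yh=-ey,\qquad xy=yx
\end{equation}
which involve only these letters. Here $h,x$ are even, and $y$ is odd exactly when $e\notin\ZZ$.

\medskip
\noindent{\bf Main theorem 1} (Theorem \ref{main1}) {\it Let $(d,z)\ne(0,0)$.

{\rm(i)} For $q\ge k>0$, induction is a bijection from the classes of simple $\fg^{(0,k-q)}/\fm_{k,q}$-modules with the given central character and injective action of $H_k$ onto $\cS(k,q)$.

{\rm(ii)} If \eqref{generic} holds, then $\cS(0,q)$ is in bijection with the classes of simple $\cD_q\otimes\CC[h]$-modules.

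{\rm(iii)} Suppose that $d+(n+1)z=0$ for a nonzero integer $n$. Put $e=n$ if $n$ is even and $e=n/2$ if $n$ is odd. For $q\ge|n|$, the set $\cS(0,q)$ is in bijection with the classes of simple modules over
$$\cD_q\otimes R(h,y)\quad\text{if }n<0,\qquad\qquad \cD_{q-1}\otimes R(h,x,y)\quad\text{if }n>0.$$}

Part (iii) is the principal new case. The simplicity of the modules in (i) is \cite[Theorem 5.1]{LPXZ}, and (ii) makes the description in \cite{LPXZ} more explicit. The remaining value of $(d,z)$ behaves differently.

\medskip
\noindent{\bf Main theorem 2} (Theorem \ref{main2}) {\it Let $d=z=0$. A simple smooth module is an $\mathfrak s$-module with zero action of the currents, or an induced module as in {\rm Main theorem 1(i)}, or has type $k<0$. For $k<0$ and $q\ge -k$, every member of $\cS(k,q)$ is the socle of the standard module $\cM(X)$ attached to a unique simple module $X$ over $\cD_q\otimes R(h,x^{\pm1},y)$, where $n=e=k$.}

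\medskip
\noindent{\bf Main theorem 3} (Theorems \ref{induced} and \ref{singular}) {\it

{\rm(i)} All simple smooth modules with parameters $c,z,d$ are induced from subalgebras $\fg^{(0,-r)}$, $r\in\NN$, if and only if $d+(n+1)z\ne0$ for all \emph{negative} integers $n$.

{\rm(ii)} Let $(d,z)\ne(0,0)$. All simple modules with a nonzero vector killed by $\fg^+$ are highest weight modules if and only if \eqref{generic} holds.}

\medskip
The three theorems also hold for $\hv$, with $e=n$ in all cases, and we prove both versions at once. Two limitations should be stated. As in \cite{MZ2,TYZ,LPXZ}, a classification here is a reduction to simple modules over explicit finitely generated algebras, and we do not list the latter. Moreover, in Main theorem 2 the socle of $\cM(X)$ may be zero. We give a necessary and sufficient condition for it to be nonzero, but not one in terms of $X$ alone.

Our method is to replace $U(\fg^{(0,k-q)})$ by an algebra $B$ of operators which acts on the $\fm_{k,q}$-invariants of every module, and to compute $B$. This is modelled on Skryabin's equivalence for finite $W$-algebras \cite{Sk}. Lemma \ref{key} is a version of the leading term arguments of \cite{Bi,MZ2,CG,LPXZ}. The extra generator of $B$ in Lemma \ref{Z} is an operator counterpart of the singular vectors of \cite{Bi,AR2,AJR}. Splitting off Weyl algebras one at a time is a classical device \cite[Chapter 4]{Di}, and describing simple modules as socles of localized ones goes back to Block \cite{Bl}.

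Section 2 introduces the type and the algebra $B$, whose structure is determined in Section 3. The classification is proved in Section 4, and Section 5 contains the applications and examples.

We work over $\CC$, and $\NN$ is the set of non-negative integers. Modules over superalgebras are $\ZZ_2$-graded and homomorphisms are even. Brackets and tensor products are taken in the super sense.

\section{Notations and preliminaries}

This section fixes the notation and proves the lemma on which the later computations rest.

\subsection{Superconformal current algebra}

\begin{defi}[\cite{KT,LPXZ}]
The Lie superalgebra $\fg$ has a basis of even elements $L_m,H_m$ $(m\in\ZZ)$, odd elements $G_r,F_r$ $(r\in\ZZ+\frac12)$ and even central elements ${\bf c}_1,{\bf c}_2,{\bf c}_3$, with
\begin{align*}
[L_m,L_l]&=(m-l)L_{m+l}+\delta_{m+l,0}\tfrac{m^3-m}{12}{\bf c}_1, & [L_m,G_r]&=(\tfrac m2-r)G_{m+r},\\
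[G_r,G_s]&=2L_{r+s}+\delta_{r+s,0}\tfrac13(r^2-\tfrac14){\bf c}_1, & [L_m,F_r]&=-(\tfrac m2+r)F_{m+r},\\
[L_m,H_l]&=-lH_{m+l}+\delta_{m+l,0}(m^2+m){\bf c}_2, & [H_m,G_r]&=mF_{m+r},\\
[G_r,F_s]&=H_{r+s}+\delta_{r+s,0}(2r+1){\bf c}_2, & [H_m,F_r]&=0,\\
[H_m,H_l]&=m\delta_{m+l,0}{\bf c}_3, & [F_r,F_s]&=\delta_{r+s,0}{\bf c}_3.
\end{align*}
\end{defi}

Let $\Gamma=\frac12\ZZ$. For $i\in\Gamma$ put $(T_i,A_i)=(L_i,H_i)$ if $i\in\ZZ$, and $(T_i,A_i)=(G_i,F_i)$ otherwise. Indices of $T$ and $A$ always run over $\Gamma$. \emph{Taking $\Gamma=\ZZ$ instead turns every statement and proof below into one for $\hv$.}

The subalgebra $\mathfrak s$ is spanned by ${\bf c}_1$ and the $T_i$, and $\fg^+$ by the $T_i,A_i$ with $i>0$. For $r\in\NN\cup\{\infty\}$, the subalgebra $\fg^{(0,-r)}$ is spanned by ${\bf c}_1,{\bf c}_2,{\bf c}_3$, the $T_i$ with $i\ge0$ and the $A_j$ with $j\ge-r$. Let $\fa$ be the span of the $A_j$ with $j\ne0$. A module is \emph{smooth} if each vector is killed by $T_i$ and $A_i$ for all large $i$. We write $M^{\mathfrak n}$ for the space of vectors of $M$ killed by a set $\mathfrak n$.

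By Schur's lemma, a simple module of level zero is a module over
$$U=U(\fg)/({\bf c}_1-c,\ {\bf c}_2-z,\ {\bf c}_3,\ H_0-d)$$
for some $c,z,d\in\CC$. We fix these scalars, and all modules below have this central character. In $U$ the $A_j$ supercommute, and $[T_i,A_j]\in\CC A_{i+j}$ for $i+j\ne0$. The bracket $[T_i,A_{-i}]$ is a scalar, which is zero if $d=z=0$. We use three structures on $U$.
\begin{itemize}
\item The grading by \emph{weight}: $\wt T_i=\wt A_i=i$. Thus $[L_0,u]=-\wt(u)u$, and the weight determines the parity.
\item The filtration by \emph{order}: $T_i$ has order $1$ and $A_j$ has order $0$. By the PBW theorem, $\operatorname{gr}U$ is free supercommutative on the $T_i$ and the $A_j$, $j\ne0$.
\item If $d=z=0$, the grading by \emph{charge}: $T_i$ has charge $0$ and $A_j$ has charge $1$.
\end{itemize}
A \emph{monomial} in a family of homogeneous elements is a product taken in a fixed order, in which each odd element occurs at most once.

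Since $\ad H_j$ lowers the order, it is locally nilpotent. Hence for $j\neq0$ the powers of $H_j$ form an Ore set, and on a simple module $H_j$ is either injective or locally nilpotent.

\subsection{The type of a simple smooth module}

\begin{lemm}\label{nil}
Let $d=z=0$, and let $M$ be a simple $U$-module on which every $H_j$ is locally nilpotent. Then $\fa M=0$.
\end{lemm}

\begin{proof}
Suppose that $\fa v\ne0$ for a homogeneous $v\in M$. Then $v=uv$ for some $u\in U\fa$. Write $u$ as a linear combination of words in the $T_i,A_j$, each containing some $A_j$. Choose $N>0$ bounding the sum of the absolute values of the indices in each word. Moving the $A$'s to the right neither increases this sum nor changes the number of $A$'s. So $u^m$ lies in the left ideal generated by the products $A_{j_1}\cdots A_{j_s}$ with $s\ge m$ and $|j_1|+\dots+|j_s|\le Nm$.

At least $m/2$ factors of such a product have index in $[-2N,2N]$. The finitely many $A_j$ with $|j|\le 2N$ supercommute, and a power of each kills $v$. Hence $v=u^mv=0$ for large $m$, a contradiction.
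\end{proof}

On a nonzero smooth module $H_j$ is not injective for large $j$. By Lemma \ref{nil}, the following definition makes sense.

\begin{defi}
Let $M$ be a simple smooth $U$-module. If $(d,z)\ne(0,0)$, its \emph{type} is the largest $k>0$ such that $H_k$ is injective on $M$, and is $0$ if there is none. If $d=z=0$ and $\fa M\ne0$, its \emph{type} is the largest $k\ne0$ such that $H_k$ is injective on $M$.
\end{defi}

\begin{lemm}\label{exist}
Let $M$ have type $k$, and let $V\ne0$ be an $\fa$-stable subspace of $M$. Then $V^{\fm_{k,q}}\ne0$ for all large $q$. In particular, $M\in\cS(k,q)$ for all large $q$.
\end{lemm}

\begin{proof}
The $A_j$ with $j>k$ supercommute and are locally nilpotent, and all but finitely many kill a given vector. So they have a common nonzero kernel vector in $V$. This vector is killed by $T_i$ for all large $i$.
\end{proof}

\subsection{Induced modules}

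Fix an integer $k$, with $k\ge0$ if $(d,z)\ne(0,0)$ and $k\ne0$ if $d=z=0$. For $i\ne0$ put
\begin{equation}\label{beta}
\beta_i=[T_i,A_{k-i}]=
\begin{cases}
(i-k)H_k, & k\ne0,\ i\in\ZZ,\\
H_k, & k\ne0,\ i\notin\ZZ,\\
i(d+(i+1)z), & k=0,\ i\in\ZZ,\\
d+(2i+1)z, & k=0,\ i\notin\ZZ,
\end{cases}
\end{equation}
and let $E=\{i\in\Gamma\setminus\{0\}\mid\beta_i=0\}$. There are three cases.
\begin{itemize}
\item If $k\ne0$, then $E=\{k\}$. We put $n=e=k$.
\item If $k=0$ and \eqref{generic} holds, then $E=\emptyset$.
\item If $k=0$ and \eqref{generic} fails, then $d+(n+1)z=0$ for a unique $n\ne0$. Here $E=\{n,e\}$, where $e=n/2$ if $n/2\in\Gamma\setminus\ZZ$ and $e=n$ otherwise.
\end{itemize}
Any condition on $n$ or $e$ below includes the assumption $E\neq\emptyset$.

Fix $q\in\NN$ with $E\subset[-q,q]$, and let $\fm\subset U$ be the image of $\fm_{k,q}$, the span of the $A_j$ $(j>k)$ and the $T_i$ $(i>q)$. It is closed under the bracket and is normalized by $\fg^{(0,k-q)}$. Put $\tU=U$ if $k\ge0$ and $\tU=U[H_k^{-1}]$ if $k<0$. Weight, order and charge extend to $\tU$. Set
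$$Q=\tU/\tU\fm,\qquad B=Q^{\fm}=\{u\in\tU\mid\fm u\subset\tU\fm\}/\tU\fm .$$
Then $B$ is an associative superalgebra, $Q$ is a $(\tU,B)$-bimodule, and $M^\fm$ is a $B$-module for every $\tU$-module $M$.

Let $\cA\subset B$ be generated by the $A_j$ with $k-q\le j\le k$, together with $H_k^{-1}$ if $k<0$. Let $B_0\subset B$ be generated by $\cA$ and the $T_i$ with $0\le i\le q$. Let $P_0\subset U$ be the algebra generated by the $A_{k-i}$ with $i>q$, and put
$$P=\bigoplus_\omega\omega P_0\subset U,$$
where $\omega$ runs over the monomials in the $T_i$ with $i<0$, $i\notin E$. The PBW theorem, with $\fm$ placed last, gives for the order filtration
\begin{equation}\label{grQ}
\operatorname{gr}Q=\operatorname{gr}\tU/(\fm)=P_0\otimes\cA\otimes\CC[T_i\mid i\le q],
\end{equation}
where the last factor is free supercommutative.

\begin{lemm}\label{key}
Let $M$ be a $U$-module and $W$ a subspace of $M^\fm$. If $k\ne0$, assume that $H_k$ maps $W$ injectively into itself. Write $\bar u\in M$ for the image of $u\in P\otimes W$.

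{\rm(i)} If $i>q$ and $u\in P_0\otimes W$ involves only the $A_{k-j}$ with $j\le i$, then $T_i\bar u=\beta_i\,\overline{\partial_iu}$, where $\partial_i$ is the left derivative with respect to $A_{k-i}$.

{\rm(ii)} If $u\in P\otimes W$ and $u\notin1\otimes W$, then some nonempty product of elements of $\fm$ maps $\bar u$ to a nonzero element of $W$.

In particular, $P\otimes W\to M$ is injective and $PW\cap M^\fm=W$.
\end{lemm}

\begin{proof}
(i) We have $T_iW=0$. For $j<i$, the element $[T_i,A_{k-j}]$ lies in $\fm$ and supercommutes with $P_0$, so it kills $P_0W$. The formula follows.

(ii) First let $u\in P_0\otimes W$, and let $i$ be maximal such that $A_{k-i}$ occurs in $u$. Since $i\notin E$, part (i) shows that $T_i\bar u$ is the image of a nonzero element of $P_0\otimes W$ of smaller degree. Repeating this step proves the claim.

Otherwise write $u=\sum\omega u_\omega$ with $u_\omega\in P_0\otimes W$. Among the $\omega$ with $u_\omega\ne0$, take those with $|\wt\omega|$ maximal, and among these one of maximal length, say $\omega=T_{-i_1}\cdots T_{-i_s}$ with $s\geq1$. Put $\omega^*=A_{k+i_1}\cdots A_{k+i_s}$.

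Let $u_{\omega'}\ne0$, and move the $A$'s to the right in $\omega^*\omega'\bar u_{\omega'}$. In each resulting term, every $A_{k+i_t}$ is replaced by its iterated bracket with a set $S_t$ of letters of $\omega'$, the sets $S_t$ being disjoint. These brackets supercommute, and $\bar u_{\omega'}$ is killed by all $A_j$ with $j>k$. So the term vanishes unless the total weight of $S_t$ is at most $-i_t$ for every $t$. By the maximality of $|\wt\omega|$, the $S_t$ then partition the letters of $\omega'$ and have weights exactly $-i_t$. By the maximality of the length, each $S_t$ is a single letter, so $\omega'=\omega$.

The surviving terms differ only by permutations of equal even letters. Therefore
$$\omega^*\bar u=\gamma\,\beta_{-i_1}\cdots\beta_{-i_s}\bar u_\omega$$
for a nonzero integer $\gamma$. As $-i_t\notin E$, this is the image of a nonzero element of $P_0\otimes W$. Either that element lies in $1\otimes W$, or the first case applies.
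\end{proof}

\section{The structure of the algebra $B$}

In this section we find a basis of $B$ and then, for $k\le0$, decompose $B$ as a tensor product. For $k\le0$ and $j>0$ put
$$x_j=A_{-j}\quad(k=0),\qquad\qquad x_j=A_{k-j}H_k^{-1}\quad(k<0).$$
Thus $x_j$ has weight $-j$, and it has charge $0$ if $k<0$.

\subsection{A basis of $B$}

The algebra $B$ is larger than $B_0$ when $e<0$.

\begin{lemm}\label{Z}
If $e<0$, then $B$ contains an element of weight $e$ of the form
\begin{equation}\label{Zform}
Z=T_e+\sum_{e<i\le q}g_iT_i+g,
\end{equation}
where $g_i$ and $g$ are polynomials in the $x_j$, $j>0$.
\end{lemm}

\begin{proof}
Here $k\le0$, so $\beta_i$ is invertible in $\tU$ for all nonzero $i\notin E$. By \eqref{grQ}, an element of $Q$ of weight $e$ has the form \eqref{Zform} as soon as it has order $1$, has charge $0$ when $k<0$, and contains $T_e$ with coefficient $1$.

{\bf Step 1.} We look for $Z=\sum_{e\le l<0}T_lf_l\in Q$, with $f_e=1$ and $f_l$ a polynomial of weight $e-l$ in the $x_j$, which is killed by $A_{k+j}$ for all $j>0$. In $Q$ we have
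$$A_{k+j}Z=\sum_{e\le l\le-j}[A_{k+j},T_l]f_l .$$
The sum is empty for $j>-e$, and it equals $\pm\beta_e=0$ for $j=-e$. For $0<j<-e$ the coefficient of $f_{-j}$ is $\pm\beta_{-j}$, which is invertible because $E$ has no element strictly between $e$ and $0$. So the equations $A_{k+j}Z=0$ determine each $f_{-j}$ from the $f_l$ with $l<-j$, and the solutions have the required form. Since $e-l\geq-q$, all $f_l$ lie in $\cA$.

{\bf Step 2.} Let $V=P_0B_0\subset Q$. By Lemma \ref{key}, $V\cong P_0\otimes B_0$. The space $V$ is killed by the $A_j$ with $j>k$ and is stable under the $T_i$ with $i>q$. For $i>q$ we have $T_iZ=\sum_l[T_i,T_l]f_l\in V$, because $i+l>0$. This vanishes for large $i$. These properties persist when an element of $V$ is subtracted from $Z$.

Suppose that $i>q$ is the largest index with $v=T_iZ\ne0$. Then $T_jv=[T_j,T_i]Z=0$ for $j>i$. If $T_i$ is odd, then also $T_iv=L_{2i}Z=0$. By Lemma \ref{key}(i), as an element of $P_0\otimes B_0$ the vector $v$ involves only the $A_{k-j}$ with $j\le i$, and only those with $j<i$ if $T_i$ is odd. Hence $\beta_i^{-1}v$ has an antiderivative $v'\in V$ for $\partial_i$ which is divisible by $A_{k-i}$. By Lemma \ref{key}(i) again, $T_iv'=v$ and $T_jv'=0$ for $j>i$.

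Since $T_i\in\fm$, the vector $v$ is represented by the bracket of $T_i$ with a lift of $Z$, so it has order at most $1$. Thus $v'$ has order at most $1$, weight $e$, and charge $0$ when $k<0$. It involves no $T_l$ with $l<0$. Replace $Z$ by $Z-v'$, which is killed by all $T_j$ with $j\ge i$. After finitely many such steps, $\fm Z=0$.
\end{proof}

Let $I=\{i\in\Gamma\mid0\le i\le q\}\cup E$. We define $y_i\in B$ of weight $i$ for $i\in I$ as follows. For $i\ge0$ put $y_i=T_i$. If $e<0$ put $y_e=Z$, and if moreover $e=n/2$ put $y_n=Z^2$. In the last case $y_n=\frac12[Z,Z]$ has order at most $1$. The only contribution to $T_n$ in this bracket is $\frac12[T_e,T_e]=T_n$. Hence $y_n$ has the form \eqref{Zform} with $n$ in place of $e$.

\begin{prop}\label{basis}
The multiplication map $P\otimes B\to Q$ is bijective. The monomials in the $y_i$, $i\in I$, form a basis of $B$ as a left $\cA$-module, and those of length at most $s$ span the elements of order at most $s$.
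\end{prop}

\begin{proof}
Replacing $T_i$ by the symbol of $y_i$, for $i\in I$, is a unitriangular change of the generators of \eqref{grQ} over $P_0\otimes\cA$. So the monomials in the $y_i$ form an $\cA$-basis, compatible with the order, of their $\cA$-span $B'\subset B$, and $P\otimes B'\to Q$ is bijective. Lemma \ref{key} with $M=Q$ and $W=B'$ gives $B=PB'\cap Q^\fm=B'$.
\end{proof}

\subsection{Splitting off Weyl and Clifford algebras}

\begin{defi}
Let $C$ be a superalgebra graded by weights in $\Gamma$, the even elements being those of integral weight. A \emph{frame} of $C$ is a finite family of elements $x_j$ of weight $-j<0$ $(j\in J)$ and $y_i$ of weight $i$ $(i\in I)$, with $0\in I$, such that:

{\rm(F1)} the $x_j$ supercommute, and the monomials in the $x_j$ and $y_i$, with the $x$'s first, form a basis of $C$;

{\rm(F2)} $\cO=\CC[x_j\mid j\in J]$ and $\cE=\cO+\sum_i\cO y_i$ satisfy $[\cE,\cO]\subset\cO$ and $[\cE,\cE]\subset\cE$;

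{\rm(F3)} $[y_0,u]=-\wt(u)u$ for all homogeneous $u\in C$.
\end{defi}

By (F1) and (F2), the graded algebra of the filtration $\cO\subset\cE\subset\cE^2\subset\cdots$ is free supercommutative on the $x_j,y_i$. Let $\fo\subset\cO$ be the ideal generated by the $x_j$. It contains all homogeneous elements of $\cO$ of nonzero weight. By a \emph{correction} of the frame we mean a family
$$x_j'\in x_j+\fo^2\quad(j\in J),\qquad y_i'\in y_i+\fo\cE\quad(i\in I)$$
with the same weights. Comparing weights, $x_j'-x_j$ is a polynomial in the $x_l$ with $l<j$, and
\begin{equation}\label{tri}
y_i'-y_i\in\fo+\sum_{l>i}\fo y_l,\quad\text{with no term in $\fo$ if }i\ge0 .
\end{equation}
So a correction defines the same $\cO$ and $\cE$, and its monomials, in any order, form a basis of $C$. For $i\in I\cap J$ the scalars $[y_i',x_i']$ and $[y_i,x_i]$ are equal, since they are congruent modulo $\fo$.

\begin{lemm}\label{split}
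Suppose that $s\in I\cap J$ and $[y_s,x_s]\ne0$. Then there is a correction such that $C=D\otimes C'$, where $D$ is generated by $x_s',y_s'$, and the remaining $x_j',y_i'$ form a frame of $C'$. Here $D\cong\cD_1$ if $s\in\ZZ$, and $D\cong\End(\CC^{1|1})$ otherwise.
\end{lemm}

\begin{proof}
Put $a=x_s$ and $b=y_s/[y_s,x_s]$, so that $[b,a]=1$. If $s\notin\ZZ$, then $a^2=0$ and $b^2\in\cE$ commutes with $a$. In this case replace $b$ by $b-ab^2$, which keeps $[b,a]=1$ and gives $b^2=0$. Set $x_s'=a$ and $y_s'=[y_s,x_s]\,b$.

For $u\in\cE$ we have $[u,a]\in\cO$, so $u-[u,a]b$ lies in $\cE$ and supercommutes with $a$. Put
$$u'=\sum_{r\ge0}\frac{(-a)^r}{r!}(\ad b)^r\bigl(u-[u,a]b\bigr)\in\cE .$$
The sum is finite, since $\ad b$ raises weights and the weights of $\cE$ are bounded above. As $\ad a$ and $\ad b$ supercommute, $[a,u']=0$. The sum for $[b,u']$ telescopes to zero; in the odd case only $r\le1$ occurs, and one uses $b^2=0$.

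Apply this to $u=x_j$ and $u=y_i$ for $i,j\ne s$. The elements $[b,x_j]$ and $[y_i,a]$ have nonzero weight and hence lie in $\fo$. So we obtain a correction.

Let $C'$ be the span of the monomials in the $x_j',y_i'$ with $i,j\ne s$. Then $C$ is the direct sum of the spaces $a^rb^tC'$, where $a^rb^t$ runs over the monomials in $a,b$. Up to sign, $\ad b$ and $\ad a$ act on this sum as the derivatives with respect to $a$ and $b$. Hence $C'$ is the supercentralizer of $\{a,b\}$. It is therefore a subalgebra, and $C=D\otimes C'$.

Condition (F1) for $C'$ is clear. Its spaces in (F2) are $\cO\cap C'$ and $\cE\cap C'$, so (F2) holds. Finally $y_0'=y_0-sab$, which gives (F3).
\end{proof}

\subsection{The decomposition of $B$}

For $k\le0$ define $m$ and $R$ by
\begin{equation}\label{table}
(m,R)=\begin{cases}
(q,\ \CC[h]), & k=0,\ E=\emptyset,\\
(q,\ R(h,y)), & k=0,\ n<0,\\
(q-1,\ R(h,x,y)), & k=0,\ n>0,\\
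(q,\ R(h,x^{\pm1},y)), & k<0 .
\end{cases}
\end{equation}

\begin{theo}\label{structure}
Let $k\le0$. There are a nonzero finite-dimensional superspace $\Lambda$ and an ideal $\mathcal N$ of $B$ with $\mathcal N^2=0$ such that
$$B/\mathcal N\cong\End(\Lambda)\otimes\cD_m\otimes R .$$
The ideal $\mathcal N$ is zero unless $e=n/2>0$. If $e<0$, then $B=\bigoplus_{s\in\NN}y^sB_0$ is a free right $B_0$-module on the powers of $y$, and $yB=By$.
\end{theo}

\begin{proof}
Let $B^\circ=B$ if $k=0$. If $k<0$, let $B^\circ$ be the part of charge $0$, so that $B=\bigoplus_{s\in\ZZ}H_k^sB^\circ$. Put $J=\{j\in\Gamma\mid0<j\le q\}$. By Proposition \ref{basis}, the $x_j$ $(j\in J)$ and $y_i$ $(i\in I)$ form a frame of $B^\circ$, with $\cO$ and $\cE$ the elements of order $0$ and of order at most $1$. For $i\in J$, the scalar $[y_i,x_i]$ equals $\beta_i$ if $k=0$ and $\beta_iH_k^{-1}$ if $k<0$. So it vanishes exactly for $i\in E$.

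Apply Lemma \ref{split} successively to all $s\in J\setminus E$. We obtain a correction $\xi_j$ $(j\in J)$, $\eta_i$ $(i\in I)$ of the original frame and a decomposition
$$B^\circ=D\otimes C,\qquad D\cong\End(\Lambda)\otimes\cD_m .$$
Here $D$ is generated by the $\xi_s,\eta_s$ with $s\in J\setminus E$, and $C$ has the frame $\xi_j$ $(j\in J\cap E)$, $\eta_i$ $(i\in E\cup\{0\})$. Put $h=\eta_0$. If $E=\emptyset$, then $C=\CC[h]$ and we are done. Otherwise put $y=\eta_e$. Then $[h,y]=-ey$ by (F3).

{\bf Claim.} If $e=n/2$, then $y^2=\eta_n$.

We have $y_e^2=y_n$. Each $[y_e,x_j]$ lies in $\fo$, since it has nonzero weight if $j\ne e$ and vanishes if $j=e$. Hence $[y_e,\fo\cE]\subset\fo\cE$. Also $[\fo\cE,\fo\cE]\subset\fo\cE$, so $y^2\equiv\eta_n$ modulo $\fo\cE$. On the other hand $y^2\in\cE\cap C$, and the frame of $C$ shows that the weight $n$ part of $\cE\cap C$ is $\CC\eta_n$. As $\eta_n\notin\fo\cE$, the claim follows.

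{\bf Case 1.} $k=0$ and $n<0$. Here $J\cap E=\emptyset$, so the $h^ry^s$ form a basis of $C$. Thus $C=R(h,y)$.

{\bf Case 2.} $k=0$ and $n>0$. Put $x=\xi_n$, so that $[h,x]=nx$. If $e=n$, then $[y,x]=[y_n,x_n]=0$ and $C=R(h,x,y)$. If $e=n/2$, put $\psi=\xi_e$. Then
$$\psi^2=0,\qquad[x,\psi]=[y,\psi]=0,\qquad[h,\psi]=e\psi,$$
and $[y,x]\in\CC\psi$ by weight. So $C\psi$ is an ideal of square zero. The quotient has the basis $x^th^ry^s$ and satisfies \eqref{R}. Take $\mathcal N=D\otimes C\psi$.

{\bf Case 3.} $k<0$. As in Case 1, $C=R(h,y)$. Put $x=H_k^{-1}$. In $B$ it commutes with $\cO$ and with the $T_i$ for $i>0$. By \eqref{tri}, it commutes with $D$ and $[h,x]=[L_0,x]=kx$. The element $[y,x]x^{-1}$ has order $0$ and charge $0$ and commutes with $D$, so it lies in $\cO\cap C=\CC$. Its weight is $k\ne0$, so it vanishes. Hence $B=D\otimes R(h,x^{\pm1},y)$.

Finally let $e<0$. By \eqref{tri}, $B_0$ is generated by $\cA$ and the $\eta_i$ with $i\ge0$, that is, by $D$ and $h$, together with $x^{\pm1}$ if $k<0$. The last assertion now follows from \eqref{R}.
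\end{proof}

\section{Simple smooth $\fg$-modules at level zero}

We now pass from $B$-modules to $\fg$-modules, keeping the notation of Section 2.3.

\subsection{Constructing simple smooth $\fg$-modules}

For a $B$-module $W$ put $\cI(W)=Q\otimes_BW$. By Proposition \ref{basis}, $\cI(W)=P\otimes W$ as a vector space.

\begin{prop}\label{equiv}
If $k>0$, consider only modules on which $H_k$ is injective.

{\rm(i)} For every $B$-module $W$, the module $\cI(W)$ is smooth, $\cI(W)^\fm=W$, and every nonzero $\fg$-submodule of $\cI(W)$ has nonzero intersection with $W$.

{\rm(ii)} The maps $W\mapsto\cI(W)$ and $M\mapsto M^\fm$ are inverse bijections between the classes of simple $B$-modules and the classes of simple $\tU$-modules with $M^\fm\ne0$.
\end{prop}

\begin{proof}
(i) The vectors killed by $T_i,A_i$ for all large $i$ form a $\tU$-submodule containing $W$, so $\cI(W)$ is smooth. The other statements are Lemma \ref{key}. For $k>0$, the $H_k$-torsion submodule of $\cI(W)$ meets $W$ in zero, so $H_k$ is indeed injective on $\cI(W)$.

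(ii) Let $W$ be simple. A nonzero $\tU$-submodule of $\cI(W)$ meets $W$ in a nonzero $B$-submodule, so it is all of $\cI(W)$.

Conversely, let $M$ be simple with $W=M^\fm\ne0$. The natural map $\cI(W)\to M$ is surjective. It is injective on $W$, hence injective by (i). A proper nonzero submodule $W'$ of $W$ would give the proper nonzero submodule $P\otimes W'$ of $M$. So $W$ is simple.
\end{proof}

Let $k\le0$. A nilpotent ideal kills every simple module. So by Theorem \ref{structure}, $X\mapsto\Lambda\otimes X$ is a bijection from the classes of simple $\cD_m\otimes R$-modules to those of simple $B$-modules. We define the \emph{standard module}
$$\cM(X)=\cI(\Lambda\otimes X).$$

\subsection{Characterizing simple smooth $\fg$-modules}

\begin{theo}\label{main1}
{\rm(i)} Let $q\ge k>0$, with $d,z$ arbitrary. Then $V\mapsto\Ind_{\fg^{(0,k-q)}}^{\fg}V$ is a bijection from the classes of simple $\fg^{(0,k-q)}/\fm_{k,q}$-modules with injective action of $H_k$ onto $\cS(k,q)$.

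{\rm(ii)} Let $(d,z)\ne(0,0)$, $k=0$ and $E\subset[-q,q]$, and let $m,R$ be as in \eqref{table}. Then $X\mapsto\cM(X)$ is a bijection from the classes of simple $\cD_m\otimes R$-modules onto $\cS(0,q)$.

If $(d,z)\ne(0,0)$, every simple smooth $U$-module occurs in {\rm(i)} or {\rm(ii)}, for a unique $k$ and all large $q$.
\end{theo}

\begin{proof}
Here $\tU=U$. Let $M$ be simple with $M^\fm\ne0$, and with $H_k$ injective if $k>0$. Then $M$ is smooth, and no $H_j$ with $j>k$ is injective, so $M$ has type $k$. Thus the $U$-modules in Proposition \ref{equiv}(ii) are exactly the members of $\cS(k,q)$. This proves (ii).

If $k>0$, Proposition \ref{basis} shows that $B=B_0$ is the quotient of $U(\fg^{(0,k-q)}/\fm_{k,q})$ by the fixed central character. Then $\cI$ is ordinary induction, and (i) follows. The last statement is Lemma \ref{exist}.
\end{proof}

\begin{theo}\label{main2}
Let $d=z=0$. Every simple smooth $U$-module is a simple smooth $\mathfrak s$-module killed by $\fa$, or is as in Theorem {\rm\ref{main1}(i)}, or lies in $\cS(k,q)$ for a unique $k<0$ and all large $q$.

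Let $k<0$ and $q\ge-k$, and let $X$ run over the simple $\cD_q\otimes R(h,x^{\pm1},y)$-modules.

{\rm(i)} The socle $\Soc\cM(X)$ of the $\fg$-module $\cM(X)$ is zero or simple. The map $X\mapsto\Soc\cM(X)$ is a bijection from the classes of those $X$ for which it is nonzero onto $\cS(k,q)$.

{\rm(ii)} $\Soc\cM(X)\ne0$ if and only if some nonzero homogeneous $w\in\Lambda\otimes X$ lies in $UH_k^sw$ for all $s\in\NN$. In that case $\Soc\cM(X)=Uw$.
\end{theo}

\begin{proof}
The first statement follows from Lemmas \ref{nil} and \ref{exist} and Theorem \ref{main1}(i).

(i) Let $M\in\cS(k,q)$. Since $H_k$ is injective, $M$ embeds in $N=\tU\otimes_UM$, and every vector of $N$ is moved into $M$ by a power of $H_k$. So every nonzero $U$-submodule of $N$ contains $M$. Hence $M=\Soc N$, and $N$ is a simple $\tU$-module. By Proposition \ref{equiv}, $N\cong\cM(X)$ for some simple $X$.

Conversely, let $M$ be a simple $U$-submodule of $\cM(X)$. Then $M$ is smooth, $H_k$ is injective on it, and $M^\fm\ne0$ by Proposition \ref{equiv}(i). So $M\in\cS(k,q)$. The map $\tU\otimes_UM\to\cM(X)$ is a nonzero map of simple $\tU$-modules, hence an isomorphism. Thus $M=\Soc\cM(X)$, and $M$ determines $X$.

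(ii) If the socle is simple, any nonzero homogeneous $w$ in its intersection with $\Lambda\otimes X$ has the stated property. Conversely, given such a $w$, let $N'$ be a nonzero $U$-submodule. Then $\bigcup_sH_k^{-s}N'=\tU N'=\cM(X)$. So $N'$ contains some $H_k^sw$, and therefore contains $Uw$.
\end{proof}

\section{Applications and examples}

In this section we decide which of the modules above are induced, describe those with a vector killed by $\fg^+$, and give examples of negative type.

\subsection{Smooth modules that are not induced}

\begin{theo}\label{induced}
A simple smooth module of type $k$ is induced from $\fg^{(0,-r)}$ for some $r\in\NN$ if and only if $E$ contains no negative number. Consequently, all simple smooth $U$-modules are induced in this way if and only if $d+(n+1)z\ne0$ for all negative integers $n$.
\end{theo}

\begin{proof}
If $E$ contains no negative number, then $k\ge0$ and $B=B_0$ by Proposition \ref{basis}. So $\cI$ is induction from $\fg^{(0,k-q)}$, and Proposition \ref{equiv} applies.

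Now let $e<0$, and suppose that a simple smooth module $M$ of type $k$ is induced from $\fg^{(0,-r)}$. By transitivity, $M$ is induced from a $\fg^{(0,-\infty)}$-submodule $V$, which must be simple. By Lemma \ref{exist}, $W=V^\fm\ne0$ for large $q$. Then $V=P_0W\cong P_0\otimes W$ by Lemma \ref{key}, so $M\cong\Ind_{\fg^{(0,k-q)}}^\fg W$ and $W$ is simple. If $k<0$, then $H_kW$ is a nonzero submodule of $W$, so $H_k$ is bijective on $W$. In all cases $W$ is a $B_0$-module, and
$$\tU\otimes_UM\cong Q\otimes_{B_0}W\cong\cI(B\otimes_{B_0}W).$$
The left side is a simple $\tU$-module. But by Theorem \ref{structure}, $B\otimes_{B_0}W=\bigoplus_{s\ge0}y^s\otimes W$ has the proper nonzero submodule $\bigoplus_{s\ge1}y^s\otimes W$. This is a contradiction.

For the last statement, suppose that $d+(n+1)z\ne0$ for all $n<0$. Then $(d,z)\ne(0,0)$, and $E$ has no negative element for any type. Suppose instead that $d+(n+1)z=0$ with $n<0$. If $(d,z)\ne(0,0)$, modules of type $0$ exist by Theorem \ref{main1}, and none is induced. If $d=z=0$, a simple highest weight $\mathfrak s$-module killed by $\fa$ is not induced, since $H_{-r-1}$ kills it.
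\end{proof}

\subsection{Highest weight modules}

Let $(d,z)\ne(0,0)$ and $k=0$. Put $\bar R=R/Ry$ if $n>0$, and $\bar R=R$ otherwise. If \eqref{generic} fails, then $\bar R$, with its parity forgotten, is the enveloping algebra of the two-dimensional non-abelian Lie algebra. The simple modules of that Lie algebra were classified in \cite{Bl}.

\begin{theo}\label{singular}
Let $(d,z)\ne(0,0)$. Then $M\mapsto M^{\fg^+}$ is a bijection from the classes of simple $U$-modules with $M^{\fg^+}\ne0$ onto those of simple $\bar R$-modules, with $h$ acting as $L_0$. Every element of $\fg^+$ is locally nilpotent on these modules $M$. They are all highest weight modules if and only if \eqref{generic} holds.
\end{theo}

\begin{proof}
Such an $M$ is a quotient of $U/U\fg^+$, whose weights are at most $0$. This gives the local nilpotency, and $M$ lies in $\cS(0,q)$. Let $W=M^\fm$, and let $D$ and $\eta_i$ be as in the proof of Theorem \ref{structure}. By \eqref{tri}, we have $\sum_{i>0}\cO\eta_i=\sum_{i>0}\cO y_i$, and $h-L_0$ lies in this space. So $M^{\fg^+}$ is the common kernel in $W$ of the $\eta_i$ with $i>0$, and $h=L_0$ on it.

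Let $Y\subset W$ be the common kernel of the $\eta_s$ with $s\in J\setminus E$. It is an $R$-module. Let $\cF=\CC[\xi_s\mid s\in J\setminus E]$ be the $D$-module on which each $\eta_s$ acts as $[\eta_s,\xi_s]\,\partial/\partial\xi_s$. For any $R$-module $Y'$, the common kernel of these derivatives in $\cF\otimes Y'$ is $1\otimes Y'$, and every nonzero submodule meets it. It follows that the simple $B$-modules $W$ with $Y\ne0$ are exactly the $\cF\otimes Y$ with $Y$ simple.

If $E$ has no positive element, then $M^{\fg^+}=Y$. If $n>0$, then $M^{\fg^+}$ is the kernel of $y$ on $Y$. This is a submodule, so it is nonzero exactly when $yY=0$. The bijection follows.

The module $M$ is a highest weight module if and only if $h$ has an eigenvector in $Y$. This always holds for $\bar R=\CC[h]$. If \eqref{generic} fails, put $t=x$ for $n>0$ and $t=y^{n/e}$ for $n<0$, and let $Y=\bar R/\bar R(t-1)$. Its even part is $\CC[h]$, on which $t$ acts by a nontrivial shift of the variable. If $y$ is an odd generator of $\bar R$, it interchanges the even and odd parts bijectively; otherwise the odd part is zero. No proper nonzero ideal of $\CC[h]$ is stable under a nontrivial shift, so $Y$ is simple. Clearly $h$ has no eigenvector in $Y$.
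\end{proof}

\begin{exam}\label{ex}
Consider $\hv$ with $d=0$ and $z\ne0$, so that $n=-1$. The operator $L_{-1}-z^{-1}H_{-1}L_0$ preserves the vectors killed by the positive part, and $y$ acts on them by this operator. Hence the $U$-module generated by a vector $v$ with the relations
$$L_iv=H_iv=0\quad(i>0),\qquad L_{-1}v=v+z^{-1}H_{-1}L_0v$$
is simple and smooth. It is neither a highest weight module nor induced from any $\fg^{(0,-r)}$.
\end{exam}

\begin{rema}
At nonzero level, a simple $\fg$-module on which all elements of $\fg^+$ are locally nilpotent is a highest weight module \cite[Theorem 6.1]{LPXZ}. Theorem \ref{singular} shows that the hypothesis on the level is necessary. The corresponding statement for $\hv$ appears in \cite[Theorem 1(ii)]{MZ1} with no restriction on the central character. By Theorem \ref{singular} and Example \ref{ex}, a restriction is needed at level zero.
\end{rema}

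\begin{rema}
If \eqref{generic} fails and $Y$ is one-dimensional, then $M\cong P\otimes\cF\otimes Y$. Compared with the Verma module, one free generator of weight $-|i|$ is missing for each $i\in E$. So the character of $M$, in a variable $\tau$, is that of the Verma module multiplied by $1-\tau^{|e|}$. This recovers the character formulas of \cite{Bi,AJR}.
\end{rema}

\subsection{Smooth modules of negative type}

Let $d=z=0$, $k<0$ and $q\ge-k$. Both alternatives in Theorem \ref{main2}(i) occur.

\begin{exam}
By Theorem \ref{structure}, $\zeta=xy$ is central in $B$ and $B=B_0\otimes\CC[\zeta]$. Let $V$ be a simple $\fg^{(0,k-q)}$-module with $\fm V=0$ and $H_kV\ne0$. The kernel and the image of $H_k$ are submodules, so $H_k$ is bijective and $V$ is a $B_0$-module. For $\mu\in\CC$, extend it to a $B$-module $V_\mu$ by $\zeta=\mu$. Every nonzero $\fg$-submodule of $\cI(V_\mu)=PV$ contains $V$, and $P\subset U$. So the $\cI(V_\mu)$, $\mu\in\CC$, are pairwise non-isomorphic simple smooth $\fg$-modules of type $k$.
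\end{exam}

\begin{exam}
Let $X=\CC[t_1,\dots,t_q]\otimes\CC[x^{\pm1}]$, with the usual action of $\cD_q$, with $h=kx\frac{d}{dx}$ and $y=0$. Then $X$ is simple, and $\cM(X)$ is graded by charge. Since $U$ has only non-negative charges, $\bigcap_sUH_k^sw=0$ for every $w$. Hence $\Soc\cM(X)=0$.
\end{exam}

\end{document}
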